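\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{tm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{df}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{When Must Efficient Bargaining Ignore\\ Private Outside Options?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two bargainers privately observe their disagreement payoffs, and both know that an agreement is better. For finitely many types, a linear Pareto frontier and a prior with full support, van Damme and Lang showed that interim utilities in an \textit{ex-post} efficient mechanism cannot depend on these payoffs. They conjectured the same for a continuum of types. We prove the conjecture and establish a converse. If the prior has a positive, twice continuously differentiable density on a rectangle, efficiency forces type-independence if and only if the frontier is linear or the types are independent. Under strict affiliation, every non-linear frontier admits an efficient, individually rational mechanism in which each player's interim utility strictly increases with her outside option.
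\end{abstract}

\section{Introduction}

This paper asks when an efficient bargaining procedure can respond to outside options that only their owners observe. We use the model of \citet{DL}, in which the utilities of all agreements are public, the disagreement payoffs are private and possibly correlated, and disagreement is known to be inefficient.

To fix ideas, let two partners decide which of them takes over their firm, so that the agreements are worth $(1,0)$ and $(0,1)$. Their outside options lie in $[0.1,0.4]$ and have a smooth, positive, correlated density. We show that in every efficient mechanism a partner with a good outside option expects exactly as much as one with a bad option. Now add a third agreement, joint management, which is worth $0.501$ to each. The conclusion then fails, however weak the correlation is.

Theorem 1 of \citet{DL} says that efficient mechanisms are type-independent if there are finitely many types, the prior has full support and the Pareto frontier is linear.\footnote{Numbered results of that paper refer to its version of January 2024.} The authors conjecture that this extends to intervals of types with a continuous density. For non-linear frontiers they prove type-independence when the types are independent or one player has two types. They also give one example, with three types per player and almost perfect correlation, in which it fails. This leaves open how far their theorem reaches.

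We settle the question for smooth priors. Theorem \ref{T1} proves the conjecture, for arbitrary type sets and without continuity. Our main result, Theorem \ref{T2}, is the converse: for \textit{every} non-linear frontier and \textit{every} correlated prior with a positive $C^2$ density, there is an efficient, individually rational and type-dependent mechanism. The converse does not hold for all priors. Proposition \ref{P1} shows that for generic finite priors, and for some atomless priors without a density, type-independence extends to all frontiers that are close to linear. We do not know whether the converse holds for all densities that are merely continuous.

The linear case is the easier half, and it has close relatives. \citet{DL} derive their theorem from a property of correlated equilibria of zero-sum games \citep{FO}. \citet{KNPW} use the same connection to characterize the incentive compatible mechanisms for two opposed agents with finitely many types. \citet{KST} allow infinite type sets, and show that only constant mechanisms are incentive compatible under a condition that generalizes full rank. Theorem \ref{T1} needs no such condition, but it belongs to this line of argument.

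The proof of the converse first rewards each player for reporting her beliefs, by means of the quadratic scoring rule of \citet{BR}. For finite games, \citet{KRV} and \citet{AK} use scoring rules to make a given distribution a strict correlated equilibrium. Rewarding both players in this way leads to outcomes below the frontier, and the difficulty is to replace these by efficient outcomes while keeping every incentive constraint. With independent types such a replacement is provided by the mutual purification of \citet{CHLS}, which builds on \citet{AL}. With correlated types, each report must remain unattractive under a continuum of different beliefs, while purification preserves only finitely many expectations per report. We overcome this by a second-order approximation of beliefs where they vary regularly. The remaining types are offered finite menus of jointly controlled lotteries \citep{AM}, with prices that balance demand as in \citet{HKM}.

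Section 2 sets out the model. Sections 3 and 4 treat linear and non-linear frontiers. Section 5 applies the results to disagreement point monotonicity, and Section 6 concludes. The Appendix contains the proofs of Proposition \ref{P1} and of four lemmas.

\section{The model}

There is a finite set $A$ of alternatives, which consists of the disagreement outcome $a_0$ and the agreements. Each agreement $a$ has a commonly known utility pair $(u_1^a,u_2^a)$. The Pareto frontier $\partial U$ of the convex hull of these pairs is the graph of a concave, strictly decreasing, piecewise linear function $\varphi$ on a non-degenerate compact interval $J$. We write $Q$ for the convex hull of $\partial U$.

Player 1's type $t\in T_1$ and player 2's type $s\in T_2$ are their utilities from $a_0$. The sets $T_i\subset\mathbb R$ are compact. As in the original model, some point of $\partial U$ is strictly better for both players than $(\max T_1,\max T_2)$. Hence every lottery that puts positive weight on $a_0$ is inefficient. The types have a common prior $P$, with marginals $P_1,P_2$ and fixed conditional distributions $P(\cdot|t)$ and $P(\cdot|s)$. If $P$ has a positive density, these are the conditional distributions given by the density.

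\subsection{Mechanisms and their properties}

For a Borel map $\mu:T_1\times T_2\to\Delta(A)$, the expected utility of type $t$ from reporting $r$ is
\[
U_1(r|t)=\int\Big(\mu^{a_0}(r,s)\,t+\sum_{a\ne a_0}\mu^a(r,s)\,u_1^a\Big)P(ds|t).
\]
Put $U_1(t)=U_1(t|t)$, and define $U_2$ in the same way. We call $\mu$ a \textit{mechanism} if it is incentive compatible, that is, if $U_1(t)\ge U_1(r|t)$ for all $t$ and $r$, and likewise for player 2. It is \textit{individually rational} if $U_1(t)\ge t$ and $U_2(s)\ge s$ for all $t$ and $s$. We denote by $x(t,s)$ and $y(t,s)$ the two players' utilities from $\mu(t,s)$ when the types are $(t,s)$.

\begin{df}
A mechanism is efficient if $(x,y)\in\partial U$ with $P$-probability one, and strongly efficient if this holds at every type pair. It is type-independent if $U_1$ and $U_2$ are almost surely constant, and type-dependent otherwise.
\end{df}

Suppose that the $T_i$ are intervals and that $P$ has a positive continuous density. Then $U_1$ is the supremum of the equicontinuous family $U_1(r|\cdot)$, so it is continuous, and so is $U_2$. In this case type-independence means that all types of a player have the same interim utility.

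The following benchmark is Observation 1 of \citet{DL}. It holds because almost every report leads to an agreement for sure, and is therefore worth the same to all types.

\begin{obs}\label{O1}
If $P=P_1\otimes P_2$, every efficient mechanism is type-independent.
\end{obs}

\section{The linear case}

The appropriate form of full support is $P_1\otimes P_2\ll P$. It holds whenever $P$ has a positive density or a positive probability mass function. The next result therefore contains both the finite theorem and the conjectured one.

\begin{tm}\label{T1}
If the frontier is linear and $P_1\otimes P_2\ll P$, every efficient mechanism is type-independent.
\end{tm}

\begin{proof}
Let $(t,s)$ and $(t',s')$ be independent draws from $P$. The pair $(t',s)$ has law $P_1\otimes P_2$, so $\mu(t',s)$ is almost surely efficient and puts no weight on $a_0$. Hence, almost surely,
\begin{equation}\label{cond}
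\E[x(t',s)\mid t,t',s']=U_1(t'|t),\qquad \E[y(t',s)\mid t,s,s']=U_2(s|s').
\end{equation}
The losses from misreporting, $G_1=U_1(t)-U_1(t'|t)$ and $G_2=U_2(s')-U_2(s|s')$, are non-negative. By \eqref{cond},
\begin{equation}\label{loss}
\E G_1+\E G_2=\int(x+y)\,dP-\int(x+y)\,d(P_1\otimes P_2).
\end{equation}
So far we have not used linearity. Now scale the utilities so that $x+y=1$ on $\partial U$. The right side of \eqref{loss} is then zero, so $G_1=G_2=0$ almost surely. The two conditional expectations in \eqref{cond} thus equal $U_1(t)$ and $U_2(s')$. Conditioning both on $(t,s')$ and adding gives $U_1(t)+U_2(s')=1$ almost surely. Since $t$ and $s'$ are independent, both terms are almost surely constant.
\end{proof}

\noindent\textbf{Remark 1: Strong efficiency.} The assumption on $P$ served only to make $\mu(t',s)$ efficient. For strongly efficient mechanisms the theorem holds with any prior.

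\medskip
\noindent\textbf{Remark 2: Nearly linear frontiers.} For some priors, linearity can be relaxed. Let $\kappa\ge1$ be the ratio of the steepest to the flattest slope of $\varphi$, so that $\kappa=1$ is the linear case.

\begin{prop}\label{P1}
(1) Let $T_1$ and $T_2$ be finite, and let the matrix $P$ be positive with rank $\min(|T_1|,|T_2|)$. There is $\kappa_0>1$, depending only on $P$, such that every efficient mechanism is type-independent if $\kappa<\kappa_0$.

(2) Let $T_1=T_2$ be an interval and let $t$ be uniform. Let $s$ equal $t$ with probability $\varepsilon\in(0,1)$, and be an independent uniform draw otherwise. Every efficient mechanism is type-independent if $\kappa<4/3$.
\end{prop}

\section{The non-linear case}

In this Section and the next, $T_1$ and $T_2$ are non-degenerate compact intervals and $P$ has a positive $C^2$ density $f$ on $T_1\times T_2$. In contrast to Proposition \ref{P1}, the slightest kink now matters.

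\begin{tm}\label{T2}
If the frontier is non-linear and the types are not independent, there is a strongly efficient, individually rational and type-dependent mechanism.
\end{tm}

Together with Observation \ref{O1} and Theorem \ref{T1}, this gives the characterization.

\begin{cor}\label{C1}
Every efficient mechanism is type-independent if and only if the frontier is linear or the types are independent.
\end{cor}

For the rest of the Section we assume the hypotheses of Theorem \ref{T2}. Definitions and lemmas are stated for player 1, and they apply equally with the players interchanged.

\subsection{Beliefs and scores}

Our mechanisms never use $a_0$, so a type affects incentives only through her beliefs. We may therefore label types by their quantiles. Then $T_1=T_2=[0,1]$, the marginals are uniform, and the density is a positive $C^2$ function $k\not\equiv1$. The belief of type $t$ is $g_t=k(t,\cdot)$. The map $t\mapsto g_t$ is a non-constant $C^2$ curve in $C[0,1]$, which we equip with the supremum norm $\|\cdot\|$. Let $\mathcal M_1$ be the image of this curve and $X_1$ its closed linear span. We write $\ip{e}{\psi}=\int_0^1e\psi$, and $|e|_B=\sup_{\psi\in B}|\ip{e}{\psi}|$ for $B\subset C[0,1]$.

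\begin{df}
Type $t$ is regular if there is a non-degenerate compact interval $I\subset[0,1]$ on which $\tau\mapsto g_\tau$ is injective with non-vanishing derivative, and such that $\{g_\tau:\tau\in I\}$ is a neighborhood of $g_t$ in $\mathcal M_1$.
\end{df}

Regularity depends only on the belief. The set $R_1$ of regular types is open in $[0,1]$. Its complement $Z_1$ is compact and may have large measure, for instance if beliefs are constant on an interval.

\begin{lem}\label{L1}
(1) The beliefs of regular types are dense in $\mathcal M_1$.

(2) For every compact $B\subset X_1$ and $\varepsilon>0$ there is $\beta>0$ such that $|\psi(s)-\psi(s')|\le\varepsilon$ whenever $\psi\in B$ and $\|k(\cdot,s)-k(\cdot,s')\|\le\beta$.

(3) If $\psi\in X_1$ vanishes on $R_2$, then $\psi=0$.
\end{lem}

A \textit{weight} is a Borel function $\omega:[0,1]\to[0,1]$ that is positive exactly on $R_2$. By Lemma \ref{L1}(3), $\|\psi\|_\omega=(\int\omega\psi^2)^{1/2}$ is a norm on $X_1$. Put $N(t)=\ip{\omega}{g_t}\in(0,1]$ and $\gamma_t=g_t/N(t)$. Since beliefs integrate to one, $\gamma_t=\gamma_r$ if and only if $g_t=g_r$. The quadratic score
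\[
S^\omega(r,s)=\omega(s)\big(2\gamma_r(s)-\|\gamma_r\|_\omega^2\big)
\]
satisfies $|S^\omega(r,s)|\le C_\omega\,\omega(s)$ for a constant $C_\omega$, and
\begin{equation}\label{score}
\ip{S^\omega(r,\cdot)}{g_t}=N(t)\big(\|\gamma_t\|_\omega^2-\|\gamma_t-\gamma_r\|_\omega^2\big).
\end{equation}
For the weight $\omega=\one_{R_2}$ we denote the score by $S_1$, and the loss from misreporting by $D_1(t,r)=N(t)\|\gamma_t-\gamma_r\|_\omega^2$. This loss is continuous and vanishes exactly when $g_t=g_r$.

\begin{lem}\label{L2}
$R_1$ is a union of compact sets $F^1_1,F^1_2,\dots$ with the following property. For each $n$ there are a compact set $B^1_n\subset X_1$ and a continuous map $r\mapsto\dot g_r$ on $F^1_n$ such that, for all $r\in F_n^1$, the functions $g_r$ and $\dot g_r$ are linearly independent elements of $B^1_n$ and
\[
g_t\in\operatorname{span}\{g_r,\dot g_r\}+D_1(t,r)\,B^1_n\qquad\text{for all }t\in[0,1].
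\]
\end{lem}

The sets $E^1_n=F^1_n\setminus\bigcup_{m<n}F^1_m$ partition $R_1$, and for $r\in E^1_n$ we take $\dot g_r$ from the $n$-th map. By Lemma \ref{L2}, for $r\in E_n^1$ and any bounded Borel function $e$,
\begin{equation}\label{protect}
\ip{e}{g_r}=\ip{e}{\dot g_r}=0\quad\Longrightarrow\quad|\ip{e}{g_t}|\le D_1(t,r)\,|e|_{B_n^1}\ \text{ for all }t.
\end{equation}
Thus two exact conditions and one approximate condition control the effect of $e$ on all types at once.

\subsection{Purification and menus}

A bounded Borel function $x$ on $[0,1]^2$ is \textit{$\delta$-strict} for player 1 if
\[
\ip{x(t,\cdot)-x(r,\cdot)}{g_t}\ge\delta D_1(t,r)\qquad\text{for all }t,r.
\]
Its interim utility is $\ip{x(t,\cdot)}{g_t}$. For $\delta=0$ the condition is incentive compatibility. The next lemma shows that inefficiency between regular types can be removed.

\begin{lem}\label{L3}
Let $\delta>0$, and let $(x,y):[0,1]^2\to Q$ be Borel, with $x$ $\delta$-strict for player 1 and $y$ $\delta$-strict for player 2. If $(x,y)\in\partial U$ outside $R_1\times R_2$, there is a strongly efficient mechanism that gives every type the same interim utility as $(x,y)$.
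\end{lem}

It remains to find such a pair. Choose a point of $\partial U$ that is not a vertex and that is strictly better for both players than all their disagreement payoffs. Translate and rescale the utilities so that this point is the origin and $\varphi(\xi)=-\xi$ near $0$.

The following lemma gives player 1 strict incentives in a way that is efficient when her type is irregular, and that has almost no effect on player 2. It is the step that depends on a kink in the frontier.

\begin{lem}\label{L4}
There is a compact interval $J_1\subset\operatorname{int}J$ such that every sufficiently small $c>0$ admits a $\delta>0$ with the following property. For any positive numbers $\varepsilon_1,\varepsilon_2,\dots$ there is a bounded Borel pair $(x^1,y^1)$ on $[0,1]^2$, equal to $(0,0)$ when $s\in Z_2$, such that:
\begin{enumerate}
\item[(a)] $x^1$ is $2\delta$-strict for player 1, and its interim utility is non-constant and lies in $[-3c,3c]$.
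\item[(b)] $|y^1(\cdot,s)|_{B_n^2}\le\varepsilon_n$ for all $s\in E^2_n$.
\item[(c)] At each $(t,s)$ with $s\in E^2_n$, the pair is either active, meaning $x^1\in J_1$ and $y^1=\varphi(x^1)$, or idle, meaning $x^1\in[-3c,-c/2]$ and $y^1=0$. It is active if $t\in Z_1$, and idle if $t\in F^1_1\cup\dots\cup F^1_n$.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{T2}}

We add the pair $(x^1,y^1)$ of Lemma \ref{L4} to the corresponding pair $(x^2,y^2)$ for player 2, make a small correction, and purify.

\medskip
\noindent\textit{Step 1: The constants.} Let $J_1$ and $J_2$ be the two intervals from Lemma \ref{L4}. Let $K$ be the union of the square $[-3c,-c/2]^2$ and the sets
\[
\{(\xi,\varphi(\xi)-\zeta):\xi\in J_1,\ \tfrac c2\le\zeta\le3c\},\qquad
\{(\varphi^{-1}(\xi)-\zeta,\xi):\xi\in J_2,\ \tfrac c2\le\zeta\le3c\}.
\]
As $\varphi$ is concave and not affine, it lies strictly above its chord on $\operatorname{int}J$. Hence $K\subset\operatorname{int}Q$ for small $c$. Fix such a $c$, small enough that Lemma \ref{L4} applies to both players and that all disagreement payoffs are below $-3c$. Fix a $\delta$ that works for both players, and $\rho>0$ with $K+[-\rho,\rho]^2\subset Q$. The numbers $\varepsilon_n$ are chosen in Step 3.

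\medskip
\noindent\textit{Step 2: The sum.} Consider $(x^1+x^2,y^1+y^2)$. On $Z_1\times Z_2$ it equals $(0,0)$. On $Z_1\times R_2$ the first pair is active and the second is zero, and on $R_1\times Z_2$ the reverse is true. So the sum lies in $\partial U$ outside $R_1\times R_2$. On $E^1_m\times E^2_n$, the first pair is idle if $m\le n$ and the second is idle if $n\le m$. So the sum lies in $K$ on $R_1\times R_2$.

\medskip
\noindent\textit{Step 3: The correction.} For $r\in E^1_n$, let $z^1(r,\cdot)$ be the linear combination of $\one_{R_2}g_r$ and $\one_{R_2}\dot g_r$ that has the same inner products with $g_r$ and $\dot g_r$ as $x^2(r,\cdot)$. For $r\in Z_1$, put $z^1(r,\cdot)=0$. By Lemma \ref{L1}(3), $g_r$ and $\dot g_r$ are linearly independent on $R_2$. Their Gram matrix on $R_2$ is therefore invertible, and it is continuous on the compact set $F^1_n$.

Property (b) for the second pair gives $|x^2(r,\cdot)|_{B^1_n}\le\varepsilon_n$. Hence $\|z^1(r,\cdot)\|\le C_n\varepsilon_n$, where $C_n$ does not depend on the choice of $\varepsilon_1,\varepsilon_2,\dots$. Define $z^2$ symmetrically. Now take each $\varepsilon_n$ so small that
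\[
\|z^1(r,\cdot)\|\le\rho\quad\text{and}\quad|x^2(r,\cdot)-z^1(r,\cdot)|_{B^1_n}\le\delta\qquad\text{for all }r\in E^1_n,
\]
and that the corresponding bounds hold for player 2. By \eqref{protect},
\begin{equation}\label{small}
|\ip{x^2(r,\cdot)-z^1(r,\cdot)}{g_t}|\le\delta D_1(t,r)\qquad\text{for all }r,t.
\end{equation}
This includes $r\in Z_1$, where the left side is zero.

\medskip
\noindent\textit{Step 4: The mechanism.} Put $x=x^1+x^2-z^1$ and $y=y^1+y^2-z^2$. The corrections vanish outside $R_1\times R_2$ and are at most $\rho$ in absolute value. By Step 2, $(x,y)$ takes values in $Q$, and in $\partial U$ outside $R_1\times R_2$. By \eqref{small} with $r=t$, the functions $x$ and $x^1$ have the same interim utility. Property (a) and \eqref{small} then show that $x$ is $\delta$-strict. The same holds for $y$.

Lemma \ref{L3} yields a strongly efficient mechanism with the interim utilities of $x^1$ and $y^2$. These are non-constant and at least $-3c$, so the mechanism is type-dependent and individually rational. \qed

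\section{Applications to bargaining theory}

Under complete information, the standard bargaining solutions reward a better outside option \citep{TH}. Theorem \ref{T2} shows that an efficient mechanism can respond to outside options, but not in which direction. If the dependence between the types has a definite sign, we can choose the direction. More generally, if beliefs vary regularly with types, the requirement that the \textit{lottery} chosen at each type pair be efficient costs almost nothing.

\begin{tm}\label{T3}
Let the frontier be non-linear.

(1) Suppose that, for each player, the map from types to beliefs is injective with non-vanishing derivative. Then the interim utilities of any mechanism that only uses lotteries over Pareto efficient agreements are uniform limits of interim utilities of strongly efficient mechanisms.

(2) Suppose that $\partial^2\log f/\partial t\,\partial s$ is nowhere zero. Then there is a strongly efficient, individually rational mechanism in which both $U_1$ and $U_2$ are strictly increasing.
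\end{tm}

\begin{proof}
We again label types by quantiles, which preserves the hypotheses.

(1) All types are regular. Take $u^0\in\operatorname{int}Q$ and $\delta>0$ so small that $u^0+\delta(S_1,S_2)$ takes values in $Q$. Mix this pair, with weight $\varepsilon$, with the utility pair of the given mechanism. The mixture takes values in $Q$ and is $\varepsilon\delta$-strict for both players. Apply Lemma \ref{L3} and let $\varepsilon\to0$.

(2) Let $m(t)=\int s\,k(t,s)\,ds$. Its derivative is the covariance of $s$ and $\partial_t\log k(t,s)$ under the belief $g_t$. Since $\partial_t\log k$ is strictly monotone in $s$, this derivative is never zero; let $\epsilon\in\{-1,1\}$ be its sign. In particular the hypothesis of (1) holds. Take $u^0\in\operatorname{int}Q$ strictly better for both players than all disagreement payoffs. Put $x(t,s)=u^0_1+\zeta\epsilon s+\delta S_1(t,s)$, and define $y$ symmetrically. For small $\zeta,\delta>0$ this pair takes values in $Q$, dominates disagreement, and is $\delta$-strict. Player 1's interim utility is $u^0_1+\zeta\epsilon m(t)+\delta\int g_t^2$. Its derivative is positive if $\delta/\zeta$ is small, and the same holds for player 2. Apply Lemma \ref{L3}.
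\end{proof}

Part (2) covers strictly positive as well as strictly negative affiliation, for example a correlated normal distribution truncated to a rectangle.

\section{Conclusion}

For positive $C^2$ densities, the two known reasons for type-independence, a linear frontier and independent types, are the only ones. The mechanisms that show this use the players' reports as a source of randomness. They are efficient \textit{ex post}, but we make no claim that they are efficient at the \textit{interim} stage, and the dependence on types that they achieve may be small.

Two questions remain. The sufficiency half of Corollary \ref{C1} holds for every positive density, but our proof of necessity uses second derivatives, in Lemma \ref{L2}. Proposition \ref{P1}(2) shows that atomlessness and full support are not enough; whether a continuous density is enough is open. For finite type sets, Proposition \ref{P1}(1) shows that the answer must take a different form, and we do not have a complete classification.

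\bigskip
\begin{center}{\large\textbf{Appendix: Remaining proofs}}\end{center}

\begin{proof}[Proof of Proposition \ref{P1}]
Scale player 2's utility so that the flattest slope of $\varphi$ is $-1$. Then $W(\xi)=\xi+\varphi(\xi)$ is $(\kappa-1)$-Lipschitz. Write $G_1(t,r)=U_1(t)-U_1(r|t)$. In both cases $P_1\otimes P_2\ll P$, so \eqref{loss} applies, with $x+y=W(x)$ almost everywhere.

(1) By symmetry, assume that the rank is $|T_2|$. Then there is a constant $\Gamma$ with $\|h\|\le\Gamma\sum_tP_1(t)\,|\E[h|t]|$ for all $h\in\mathbb R^{T_2}$. Let $p=\min_tP_1(t)$. For $r\ne r'$ and $h=x(r,\cdot)-x(r',\cdot)$ we have $\E[h|t]=G_1(t,r')-G_1(t,r)$. Hence $\|h\|\le\Gamma\,\E G_1/p$. For any $s$ and $s'$, the incentive constraint of type $s$ gives a $t$ with $y(t,s)\ge y(t,s')$, that is, $x(t,s)\le x(t,s')$. It follows that $\Delta=\max x-\min x$ is at most $2\Gamma\,\E G_1/p$. By \eqref{loss}, $\E G_1\le(\kappa-1)\Delta$. So $\Delta=0$ if $\kappa<1+p/(2\Gamma)$.

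(2) Let $r$ and $t$ be independent and uniform. Put $d(t)=x(t,t)$, $\bar x(r)=\int x(r,s)P_2(ds)$ and $\Delta=\E|d(t)-x(r,t)|$. Almost surely,
\[
G_1(t,r)=(1-\varepsilon)\big(\bar x(t)-\bar x(r)\big)+\varepsilon\big(d(t)-x(r,t)\big).
\]
Let $H(r)\ge0$ be the average of $G_1(t,r)$ over $t$. Then $H+\bar x$ is almost surely constant, so $\varepsilon|d(t)-x(r,t)|\le G_1(t,r)+H(t)+H(r)$. Taking expectations and using \eqref{loss},
\[
\varepsilon\Delta\le3\,\E G_1\le3(\E G_1+\E G_2)\le3\varepsilon(\kappa-1)\Delta.
\]
If $\kappa<4/3$, then $\Delta=0$ and $\E G_2=0$. Thus $x(r,t)=d(t)$ almost surely, and player 2's payoff from a report $r$ is almost surely $\varphi(d(r))$. As $G_2=0$ almost surely, $d$ is almost surely constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L1}]
(1) Call a belief \textit{non-critical} if $\partial_tg_t\neq0$ at every type that holds it. The critical beliefs form a compact set, so the non-critical ones are open in $\mathcal M_1$.

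Let $O\subset\mathcal M_1$ be open and non-empty, and let $C$ be a component of $\{t:g_t\in O\}$. If $g_t$ were constant on $C$, then $C$ would be closed as well as open, hence equal to $[0,1]$, which is impossible. So some function $k(\cdot,s_0)$ is non-constant on $C$. By Sard's theorem it takes on $C$ a value that is not a critical value of $k(\cdot,s_0)$ on $[0,1]$. The corresponding belief is non-critical and lies in $O$.

The types holding a given non-critical belief form a compact set of isolated points, hence a finite set. Among the non-critical beliefs in $O$, choose one that is held by the smallest number of types, say $t_1,\dots,t_\ell$. Choose disjoint compact intervals $I_1,\dots,I_\ell$, neighborhoods of these types in $[0,1]$, on which the curve is injective with non-vanishing derivative. By compactness, every belief close enough to $g_{t_1}$ is held only by types in $\bigcup_jI_j$. It is also non-critical and lies in $O$. By minimality of $\ell$, it is held by one type in each $I_j$. So the image of $I_1$ is a neighborhood of $g_{t_1}$, and $t_1$ is regular.

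(2) The claim is clear for a single finite linear combination of the functions $g_t$. A compact subset of $X_1$ is within any given distance of finitely many such combinations.

(3) This follows from (2) and from (1) for player 2.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Fix a regular type and an interval $I$ as in the definition. Let $O$ be the interior of $\{g_\tau:\tau\in I\}$ in $\mathcal M_1$. Let $F$ be a compact neighborhood of the type, all of whose beliefs lie in $O$. Then $F\subset R_1$, and countably many such sets cover $R_1$. For $r\in F$, let $\tau(r)$ be the point of $I$ with $g_{\tau(r)}=g_r$, and let $\dot g_r$ be the derivative of the curve at $\tau(r)$. Both depend continuously on $r$. Since $\int g_r=1$, $\int\dot g_r=0$ and $\dot g_r\ne0$, the functions $g_r$ and $\dot g_r$ are linearly independent.

Take $\omega=\one_{R_2}$. By the same independence, the curve $\tau\mapsto\gamma_\tau$ has non-vanishing derivative on $I$ in the norm $\|\cdot\|_\omega$. It is also injective on $I$. By compactness there is $\nu>0$ such that
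\[
D_1(\tau',\tau)\ge\nu(\tau'-\tau)^2\ \text{ for }\tau,\tau'\in I,\qquad
D_1(t,r)\ge\nu\ \text{ for }r\in F,\ g_t\notin O.
\]
Let $B$ be the closed convex hull of $0$, the functions $g_t/\nu$ and $\partial_t^2g_t/(2\nu)$ for $t\in[0,1]$, and the functions $g_r,\dot g_r$ for $r\in F$. It is a compact subset of $X_1$. Let $r\in F$. If $g_t\notin O$, then $g_t\in D_1(t,r)B$. If $g_t\in O$, write $g_t=g_{\tau'}$ with $\tau'\in I$. Taylor's formula gives
\[
g_t-g_r-(\tau'-\tau(r))\,\dot g_r\in\nu(\tau'-\tau(r))^2B\subset D_1(t,r)B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
\textit{Step 1.} We first prove a version of mutual purification \citep{AL,CHLS}. Let $E,E'\subset[0,1]$ be Borel, and let $v_1,\dots,v_d,v_1',\dots,v_d'$ be bounded Borel functions on $E\times E'$. We claim that there is a Borel map $(x',y'):E\times E'\to\partial U$ such that, for each $i$,
\begin{equation}\label{pur}
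\int_{E'}(x'-x)v_i\,ds=0\ \text{ for a.e. }t,\qquad\int_E(y'-y)v_i'\,dt=0\ \text{ for a.e. }s.
\end{equation}
The $Q$-valued solutions of \eqref{pur} form a non-empty, convex, weak$^*$ compact subset of $L^\infty$. Let $(x',y')$ be an extreme point. All vertices of the polygon $Q$ lie in $\partial U$, so it suffices to show that $(x',y')$ is a vertex almost everywhere. If not, there are a vector $u\ne0$ and a Borel set $G$ of positive measure on which $(x',y')\pm u\in Q$.

Put $\ell=2d+1$. By the Lebesgue density theorem there is a square in which the complement of $G$ fills a fraction less than $1/\ell^2$. Divide it into $\ell^2$ half-open squares of side $\alpha$. Let $H$ be the set of $(t,s)$ in the lower left one for which all the points $p_{jm}=(t+j\alpha,s+m\alpha)$, $0\le j,m<\ell$, lie in $G$. Then $H$ has positive measure. For $(t,s)\in H$ consider the equations
\[
\sum_mh_{jm}v_i(p_{jm})=0\ \text{ for all }i,j,\qquad\sum_jh_{jm}v'_i(p_{jm})=0\ \text{ for all }i,m.
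\]
These are $2d\ell$ equations in $\ell^2>2d\ell$ unknowns. Gaussian elimination gives a solution with $\max|h_{jm}|=1$ that is Borel in $(t,s)$. Define $h(p_{jm})=h_{jm}$, and $h=0$ elsewhere. Then both pairs $(x',y')\pm hu$ are $Q$-valued solutions of \eqref{pur}, which contradicts extremality.

\textit{Step 2.} Apply Step 1 on each rectangle $E^1_m\times E^2_n$. As the functions $v_i(t,s)$ take $g_t(s)$, $\dot g_t(s)$, and the functions $\psi(s)$ in a finite $(\delta/\operatorname{diam}Q)$-net of $B^1_m$. Choose the $v'_i$ symmetrically, adding zero functions to make the numbers equal. Outside $R_1\times R_2$ put $(x',y')=(x,y)$. For almost every $r\in E^1_m$, the function $e=x'(r,\cdot)-x(r,\cdot)$ is orthogonal to $g_r$, to $\dot g_r$ and to the net. As $|e|\le\operatorname{diam}Q$, we have $|e|_{B^1_m}\le\delta$. So \eqref{protect} gives, for almost every $r\in[0,1]$,
\begin{equation}\label{row}
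|\ip{x'(r,\cdot)-x(r,\cdot)}{g_t}|\le\delta D_1(t,r)\qquad\text{for all }t.
\end{equation}
The same holds for player 2. Let $N_1$ and $N_2$ be Borel null sets that contain the exceptional reports. Redefine $(x',y')$ as $(x,\varphi(x))$ on $N_1\times[0,1]$, and as $(\varphi^{-1}(y),y)$ on $([0,1]\setminus N_1)\times N_2$. Now \eqref{row} and its analogue hold for every report.

Taking $r=t$ in \eqref{row} shows that interim utilities are unchanged. Since $x$ is $\delta$-strict, \eqref{row} also shows that $x'$ is incentive compatible, and so is $y'$. Finally, implement each value of $(x',y')$ by the corresponding lottery over two adjacent vertices of $\partial U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
\textit{Step 1: Efficient lotteries that are worth zero to player 2.} As $\varphi$ is concave, is not affine, and equals $-\xi$ near $0$, there is $\xi^*\in\operatorname{int}J$ with $\varphi(\xi^*)<-\xi^*$. Let $J_1\subset\operatorname{int}J$ be a compact interval with $0$ and $\xi^*$ in its interior. For an integer $q$, for $\xi$ near $0$ and for $\lambda$ between $0$ and $\xi^*$, put
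\[
\Phi(\xi,\lambda)=\tfrac1q\,\varphi\big(\xi+(1-\tfrac1q)\lambda\big)+(1-\tfrac1q)\,\varphi\big(\xi-\tfrac1q\lambda\big).
\]
For large $q$ we have $-\xi^*/q\in\operatorname{int}J_1$ and
\[
q\,\Phi(0,\xi^*)=\varphi\big((1-\tfrac1q)\xi^*\big)+(1-\tfrac1q)\xi^*<0.
\]
Fix such a $q$. Let $c$ be so small that $\Phi(\xi,0)>0>\Phi(\xi,\xi^*)$ for $\xi\in[-2c,-c]$, and that $J_1$ contains all points within $3c$ of the segment from $-\xi^*/q$ to $\xi^*$. For $\xi\in[-2c,-c]$, the concave function $\Phi(\xi,\cdot)$ has a unique zero $\Lambda(\xi)$ between $0$ and $\xi^*$. By uniqueness, $\Lambda$ is continuous.

\textit{Step 2: The base payoff.} Put
\[
\sigma(t,s)=2\delta S_1(t,s)+\one_{R_2}(s)\big(h(s)-\tfrac32c\big),
\]
where $\delta>0$ and $h\in C[0,1]$ are so small that $\sigma\in[-2c,-c]$ whenever $s\in R_2$. This function is $2\delta$-strict, and $\sigma(t,\cdot)$ depends continuously on $g_t$. We may assume that its interim utility is non-constant. Indeed, if it is constant for $h=0$, take for $h$ a small positive multiple of $g_t-g_{t'}\ne0$ and use Lemma \ref{L1}(3). Let $\Delta>0$ be the difference between the largest and the smallest interim utility.

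Now let the numbers $\varepsilon_n$ be given. Let $L$ be a Lipschitz constant of $\varphi$, and let $b_n$ be a bound for the norms of the elements of $B^2_n$. Let $\omega$ be the weight that equals $\omega_n$ on $E^2_n$, where $\omega_n\in(0,1]$ satisfies $Lcb_n\omega_n\le\varepsilon_n$. From here on, $N$ and $\gamma$ refer to this weight. Choose positive numbers $\eta_n$ with
\begin{equation}\label{eta}
(C_\omega+1)\sum_n\eta_n\le\min(c/2,\Delta/3).
\end{equation}

\textit{Step 3: The $n$-th menu.} Fix $n$. By Lemma \ref{L1}(2) for player 2, there is $\beta>0$ such that $\|g_t-g_r\|\le\beta$ implies
\begin{equation}\label{beta}
Lb_n\|\sigma(t,\cdot)-\sigma(r,\cdot)\|+\max_J|\varphi|\cdot|\psi(t)-\psi(r)|\le\varepsilon_n/2\quad\text{for all }\psi\in B^2_n.
\end{equation}
The beliefs of $Z_1$ and those of $F^1_1\cup\dots\cup F^1_n$ form disjoint compact sets. Take $\beta$ so small that any belief of the first set is more than $2\beta$ away from any belief of the second. By compactness, there is $\vartheta\in(0,1/3]$ such that $\|\gamma_t-\gamma_r\|_\omega^2\le5\vartheta$ implies $\|g_t-g_r\|\le\beta$. Choose finitely many types $r_j$ with $\min_j\|\gamma_t-\gamma_{r_j}\|_\omega^2\le\vartheta$ for all $t$.

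Call $j$ \textit{active} if $g_{r_j}$ is within $\beta$ of the belief of a type in $Z_1$. For $s\in E^2_n$ and active $j$, put $\Lambda_j(s)=\Lambda(\sigma(r_j,s))$. In all other cases put $\Lambda_j(s)=0$. For a large integer $\ell$ and $m=1,\dots,q$, let
\[
\chi_m(s)=\one\{\lfloor\ell s\rfloor\equiv m\ (\mathrm{mod}\ q)\}-1/q.
\]
The items of the menu are the payoff functions
\[
h_{jm}(s)=\eta_n\big(S^\omega(r_j,s)+p_{jm}\,\omega(s)\big)+\Lambda_j(s)\chi_m(s),
\]
with prices $p_{jm}$ still to be chosen. By \eqref{score}, type $t$ ranks the items by $V_{jm}(t)+p_{jm}$, where
\[
V_{jm}(t)=-\|\gamma_t-\gamma_{r_j}\|_\omega^2+e_{jm}(t),\qquad e_{jm}(t)=\frac{\ip{\Lambda_j\chi_m}{g_t}}{\eta_nN(t)}.
\]
As $\ell\to\infty$, each $\chi_m$ tends to $0$ in the weak$^*$ topology of $L^\infty$. The functions $\Lambda_jg_t$ form a compact subset of $L^1$. So we can fix $\ell$ with $|e_{jm}(t)|\le\vartheta$ for all $j,m,t$.

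\textit{Step 4: Prices.} Let $\mathcal L$ be the space of price vectors with $\sum_mp_{jm}=0$ for every $j$. The convex function $\int\max_{j,m}(V_{jm}(t)+p_{jm})\,dt$ is coercive on $\mathcal L$; let $p$ be a minimizer. For each Borel assignment of best items to types, consider the vector of the masses assigned to the items. Since the types are atomless, these vectors form a polytope. Its support function is the directional derivative of the convex function at $p$, and so is non-negative on $\mathcal L$. By separation, the polytope meets $\mathcal L^\perp$. Hence there is an assignment of best items in which \textit{the mass of $(j,m)$ does not depend on $m$}.

The types for which some item of positive mass is best form a closed set of full measure, hence all of $[0,1]$. After a change on a null set, we may thus assume that only items of positive mass are assigned.

If $(j,m)$ is assigned to some type, then so is $(j,m')$ for every $m'$. Optimality gives $|p_{jm}-p_{jm'}|\le2\vartheta$, and as these prices sum to zero, $|p_{jm}|\le2\vartheta$. Every index $j$, whether assigned or not, has an item with $p_{jm}\ge0$. So every type can obtain $V_{jm}+p_{jm}\ge-2\vartheta$. If $t$ is assigned $(j,m)$, it follows that $\|\gamma_t-\gamma_{r_j}\|_\omega^2\le5\vartheta$, and therefore
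\begin{equation}\label{near}
\|g_t-g_{r_j}\|\le\beta.
\end{equation}
In particular, the types in $Z_1$ are assigned active indices, and the types in $F^1_1\cup\dots\cup F^1_n$ are not.

\textit{Step 5: The pair.} Let $h^n(t,\cdot)$ be the item of the $n$-th menu that is assigned to $t$, and put $x^1=\sigma+\sum_nh^n$. The terms $\Lambda_j\chi_m$ of different menus have disjoint supports. By \eqref{eta}, the remaining terms converge absolutely to a function $w$ with $|w(t,s)|\le\frac c2\,\omega(s)$. So $x^1$ vanishes for $s\in Z_2$. If $s\in E^2_n$ and $t$ is assigned $(j,m)$ in the $n$-th menu, then
\[
x^1(t,s)=\sigma(t,s)+w(t,s)+\Lambda_j(s)\chi_m(s)\in J_1.
\]
At such a point put $y^1=\varphi(x^1)$ if $j$ is active. Put $y^1=0$ at all other points. If $j$ is not active, then $x^1=\sigma+w\in[-3c,-c/2]$. With Step 4, this proves (c).

Each $h^n$ is incentive compatible, because every type is assigned a best item. The partial sums are uniformly bounded, so $x^1$ is $2\delta$-strict. The interim utility of $h^n$ is at most $\eta_n(C_\omega+3\vartheta)$ in absolute value. By \eqref{eta}, the interim utilities of $x^1$ and $\sigma$ differ by at most $\min(c/2,\Delta/3)$. This proves (a).

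For (b), let $s\in E^2_n$ and $\psi\in B^2_n$. For active $j$, put $Y_{jm}=\varphi\big(\sigma(r_j,s)+\Lambda_j(s)\chi_m(s)\big)$. Exactly one $m$ has $\chi_m(s)=1-1/q$, and the others have $\chi_m(s)=-1/q$. So $\sum_mY_{jm}=0$ by the definition of $\Lambda$. If $t$ is assigned $(j,m)$ with $j$ active, then \eqref{beta} and \eqref{near} give
\[
|y^1(t,s)\psi(t)-Y_{jm}\psi(r_j)|\le\varepsilon_n/2+Lb_n|w(t,s)|\le\varepsilon_n.
\]
For all other $t$ we have $y^1(t,s)=0$. Now integrate over $t$. Since the mass of $(j,m)$ does not depend on $m$, the terms $Y_{jm}\psi(r_j)$ cancel, and we obtain $|\ip{y^1(\cdot,s)}{\psi}|\le\varepsilon_n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Arkin and Levin(1972)]{AL} Arkin, V.I., Levin, V.L. (1972). Convexity of values of vector integrals, theorems on measurable choice and variational problems. \textit{Russian Mathematical Surveys} 27(3), 21--85.

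\bibitem[Aumann and Maschler(1995)]{AM} Aumann, R.J., Maschler, M. (1995). \textit{Repeated Games with Incomplete Information}. MIT Press.

\bibitem[Awaya and Krishna(2026)]{AK} Awaya, Y., Krishna, V. (2026). Correlated equilibrium: anything goes. arXiv:2612.26748.

\bibitem[Brier(1950)]{BR} Brier, G.W. (1950). Verification of forecasts expressed in terms of probability. \textit{Monthly Weather Review} 78, 1--3.

\bibitem[Chen et~al.(2019)]{CHLS} Chen, Y.-C., He, W., Li, J., Sun, Y. (2019). Equivalence of stochastic and deterministic mechanisms. \textit{Econometrica} 87, 1367--1390.

\bibitem[van Damme and Lang(2025)]{DL} van Damme, E., Lang, X. (2025). Two-person bargaining when the disagreement point is private information. \textit{Games and Economic Behavior}, 387--400, doi:10.1016/j.geb.2025.01.012. arXiv:2211.06830.

\bibitem[Forges(1990)]{FO} Forges, F. (1990). Correlated equilibrium in two-person zero-sum games. \textit{Econometrica} 58, 515.

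\bibitem[Hartline et~al.(2011)]{HKM} Hartline, J.D., Kleinberg, R., Malekian, A. (2011). Bayesian incentive compatibility via matchings. \textit{Proceedings of the 22nd ACM--SIAM Symposium on Discrete Algorithms}.

\bibitem[Kartik et~al.(2024)]{KST} Kartik, N., Squintani, F., Tinn, K. (2024). Information revelation in constant-sum games: elections and beyond. arXiv:2406.17084.

\bibitem[Kattwinkel et~al.(2022)]{KNPW} Kattwinkel, D., Niemeyer, A., Preusser, J., Winter, A. (2022). Eliciting information from opposing factions. arXiv:2205.10910. Earlier title: Mechanisms without transfers for fully biased agents.

\bibitem[Kizilkale et~al.(2026)]{KRV} Kizilkale, C., Rodriguez, A., Vohra, R. (2026). Which probability measures are strict correlated equilibria? \textit{Games and Economic Behavior} 159, 442--443.

\bibitem[Thomson(1987)]{TH} Thomson, W. (1987). Monotonicity of bargaining solutions with respect to the disagreement point. \textit{Journal of Economic Theory} 42, 50--58.
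\end{thebibliography}

\end{document}
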